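\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\CZhat}{\widehat{\mathcal{C}}_\Z}
\newcommand{\CZ}{\mathcal{C}_\Z}
\newcommand{\CFKi}{\operatorname{CFK}^\infty}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tb}{\widetilde{\beta}}
\newcommand{\tx}{\widetilde{x}}

\title[Homology concordance via one band move]{Homology concordance in contractible manifolds via one band move}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
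Zhou proved that the homology concordance group, modulo knots in $S^3$, has a free summand generated by a two-parameter family of knots in boundaries of contractible $4$-manifolds, with infinitely many generators in each boundary. We give a simpler proof. The original argument computes, from genus one Heegaard diagrams, the full knot Floer complexes of a family of knots obtained from two-bridge links. We replace that computation by one application of Seifert's algorithm and one band move, combined with a criterion of Sato. We also shorten the mapping cone calculation that completes the proof.
\end{abstract}

\maketitle

\section{Introduction}

Let $\CZhat$ denote the homology concordance group. Its elements are represented by knots in integer homology spheres that bound homology balls. Two knots are identified when they cobound a smooth annulus in a homology cobordism, and addition is connected sum. The knots in $S^3$ form a subgroup $\CZ$, and the quotient $\CZhat/\CZ$ measures the failure of knots to bound PL disks in homology balls.

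Levine \cite{Levine} showed that this quotient is nonzero, and Hom, Levine and Lidman \cite{HLL} showed that it is infinitely generated. Dai, Hom, Stoffregen and Truong \cite{DHST} constructed homomorphisms $\varphi_{i,j}$ which detect a $\Z^\infty$ summand, using examples from \cite{ZhouFree}. Zhou \cite{Zhou} then found such a summand generated by knots in the boundary of a single contractible manifold. The purpose of this paper is to give a simpler proof of his theorem.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=1.25]
\fill[black!30] (-0.605,-0.07)--(0.605,-0.07)--(0.379,-0.198)--(-0.379,-0.198)--cycle;
\draw (-2.4,0.55)--(2.4,0.55) .. controls (3.2,0.55) and (3.2,1.4) .. (2.4,1.4)--(-2.4,1.4) .. controls (-3.2,1.4) and (-3.2,0.55) .. (-2.4,0.55);
\draw (-1.2,0.05) .. controls (0,0.05) and (0,-1.1) .. (1.2,-1.1)--(2.4,-1.1) .. controls (3.2,-1.1) and (3.2,0.05) .. (2.4,0.05);
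\fill[white] (0,-0.525) circle (0.14);
\draw (1.2,0.05) .. controls (0,0.05) and (0,-1.1) .. (-1.2,-1.1)--(-2.4,-1.1) .. controls (-3.2,-1.1) and (-3.2,0.05) .. (-2.4,0.05);
\draw[fill=white] (-2.4,-0.15) rectangle (-1.2,0.75);
\draw[fill=white] (1.2,-0.15) rectangle (2.4,0.75);
\node at (-1.8,0.3) {$n$};
\node at (1.8,0.3) {$n+1$};
\draw[->] (-0.1,0.55)--(0.1,0.55);
\draw[->] (1.7,-1.1)--(1.9,-1.1);
\draw[->] (-1.7,-1.1)--(-1.9,-1.1);
\node at (0,-0.9) {$c$};
\node at (-3.3,1) {$P$};
\node at (-3.3,-0.55) {$Q$};
\node at (3.35,1) {$+1$};
\node at (3.3,-0.55) {$0$};
\end{tikzpicture}
\caption{The link $L_n=P\cup Q$ and its framings. The boxes hold $n$ and $n+1$ right-handed full twists. The shaded band is used in Lemma \ref{le:upsilon}.}
\label{fig:link}
\end{figure}

For $n\geq 1$, let $L_n=P\cup Q$ be the two-bridge link in Figure \ref{fig:link}. The component $P$ has no self-crossings. The component $Q$ is a figure-eight curve with one lobe running through each box, and its only self-crossing $c$ is positive. The strands are parallel in the left box and antiparallel in the right box, so $\lk(P,Q)=n-(n+1)=-1$.

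Let $Y_n$ be the surgery on $L_n$ with framings $+1$ and $0$. Putting a dot on $Q$ exhibits $Y_n$ as the boundary of a contractible $4$-manifold. Blowing down $P$ turns $Q$ into a knot $K_n\subset S^3$ with $Y_n=S^3_{-1}(K_n)$. For a knot $J\subset S^3$, let $\mu_{m,1}$ be the $(m,1)$-cable of a meridian of $J$, regarded as a knot in $S^3_{-1}(J)$. We write $\mu^{(n)}_{m,1}\subset Y_n$ when $J=K_n$.

\begin{theorem}[{\cite[Theorem 1.1]{Zhou}}]\label{thm:main}
The classes $(Y_{2k},\mu^{(2k)}_{m,1})$, for $k\geq 1$ and $m\geq 2$, are a basis of a free abelian direct summand of $\CZhat/\CZ$. The homomorphism
\[
\Phi=\bigoplus_{k\geq1,\ m\geq2}\varphi_{k+m-1,\,k}\colon\ \CZhat/\CZ\longrightarrow\bigoplus_{k\geq1,\ m\geq2}\Z
\]
restricts to an isomorphism on this summand. In particular, for each fixed $k$ the knots $\mu^{(2k)}_{m,1}\subset Y_{2k}$, $m\geq2$, generate a $\Z^\infty$ summand.
\end{theorem}

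We deduce Theorem \ref{thm:main} from two statements. Let $C_n$ be the knot Floer complex of $T_{2,2n+1}$. With $n\geq1$ fixed, put
\[
d_t=\max\{0,\lceil (n-t)/2\rceil\}.
\]

\begin{theorem}\label{thm:phi}
Let $J\subset S^3$ be a knot with $\CFKi(J)\simeq C_n\oplus N$, where $N$ is acyclic. For $m\geq2$ and $j\geq1$,
\[
\varphi_{i,j}(S^3_{-1}(J),\mu_{m,1})=\#\bigl\{t\in\{1,\dots,m-1\} : (i,j)=(n+m-t-d_t,\ d_t)\bigr\}.
\]
\end{theorem}

\begin{theorem}[Hales \cite{Hales}]\label{thm:hales}
For every $n\geq1$ there is an acyclic complex $N$ with $\CFKi(K_n)\simeq C_n\oplus N$.
\end{theorem}

The main simplification is in Theorem \ref{thm:hales}. Its proof in \cite{Hales} and \cite[Sections 3 and 4.4]{Zhou} constructs a genus one Heegaard diagram for $K_n$, finds all bigons in the universal cover, and splits off acyclic summands one after another. This determines the whole complex, whose rank is quadratic in $n$. We use no Heegaard diagram. Instead we read two inequalities from Figure \ref{fig:link}:
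\[
g(K_n)\leq n\qquad\text{and}\qquad \upsilon(K_n)\leq -n,
\]
where $g$ is the Seifert genus and $\upsilon=\Upsilon(1)$. The first comes from Seifert's algorithm. The second comes from a band move to a torus knot and the inequality of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSSunor}. Sato \cite[Theorem 1.6]{Sato} showed that such inequalities determine the complex up to acyclic summands. We include a short derivation of his criterion from his general four-genus bound.

For even $n$, Theorem \ref{thm:phi} is due to Zhou \cite[Section 2]{Zhou}, who lists the two indices in the opposite order; we follow \cite{DHST}. Our proof keeps his plan of reducing a filtered mapping cone and then changing basis as in \cite[Section 3.2]{DHST}. It is shorter because we first express both maps in the cone through one cocycle. The differential then factors, the truncation takes a single step, and no list of filtration shifts is needed.

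\begin{remark}
Besides standard properties of knot Floer homology, we use four general results: the homomorphisms of \cite{DHST}, the mapping cone formula of \cite{ZhouCone}, the band inequality of \cite{OSSunor}, and the four-genus bound of \cite{Sato}. Each is stated below. No computation from \cite{Zhou} or \cite{Hales} is used. We do not recover their description of $N$, which plays no role in Theorem \ref{thm:main}.
\end{remark}

\subsection*{Organization}
Section \ref{sec:cables} proves Theorem \ref{thm:phi} and deduces Theorem \ref{thm:main}. Section \ref{sec:blow} proves Theorem \ref{thm:hales}, independently of the mapping cone.

\section{Cables of the knot meridian}\label{sec:cables}

Let $\F=\Z/2$ and $\Lambda=\F[T,T^{-1}]$. Knot complexes are graded free complexes over $\Lambda$ with two filtrations $(i,j)$. The variable $T$ lowers the grading by $2$ and the filtration level by $(1,1)$. We regard $\Lambda$ itself as a complex with $1$ in grading $0$ and level $(0,0)$. A \emph{local map} is a $\Lambda$-linear, grading-preserving, filtered quasi-isomorphism. To pass to a complex over $\F[U,V]$, one gives weight $U^pV^q$ to each arrow that lowers the level by $(p,q)$.

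The complex $C_n$ has a basis $x_0,\dots,x_n$ in grading $0$ and $z_1,\dots,z_n$ in grading $1$, with
\[
x_a\text{ at level }(a,n-a),\qquad z_a\text{ at level }(a,n-a+1),\qquad \partial z_a=x_{a-1}+x_a.
\]
Let $\epsilon\colon C_n\to\Lambda$ be the local map with $\epsilon(x_a)=1$ and $\epsilon(z_a)=0$.

\subsection{Preliminaries}
We first recall the ring $\X$ of \cite{DHST}, writing $u,v,\bar u,\bar v$ for its elements $U_B,W_{B,0},W_{T,0},V_T$. As a vector space, $\X=\F\oplus\fm\oplus\bar\fm$. The ideals $\fm$ and $\bar\fm$ have bases $u^iv^j$ and $\bar v^i\bar u^j$ respectively, where either $j>0$ and $i\in\Z$, or $j=0$ and $i>0$. Within each ideal monomials multiply as usual, and $\fm\bar\fm=0$. A complex over $\F[U,V]$ gives one over $\X$ by the substitution
\[
U\mapsto u+\bar u,\qquad V\mapsto v+\bar v.
\]
A \emph{standard complex} is a free complex over $\X$ with basis $y_0,\dots,y_{2r}$ whose differential consists of one arrow between $y_{\ell-1}$ and $y_\ell$ for each $\ell$. This arrow may point either way. Its weight is a monomial of $\fm$ for odd $\ell$, and of $\bar\fm$ for even $\ell$.

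\begin{theorem}[{\cite[Theorems 1.1 and 1.3]{DHST}}]\label{thm:DHST}
The complex over $\X$ of a knot in an integer homology sphere is locally equivalent, up to grading shift, to a unique standard complex. Let $\varphi_{i,j}$ count the arrows of weight $u^iv^j$ in it, with sign $+$ for an arrow $y_\ell\to y_{\ell-1}$ and sign $-$ for an arrow $y_{\ell-1}\to y_\ell$. Then $\varphi_{i,j}\colon\CZhat\to\Z$ is a homomorphism, and it vanishes on $\CZ$ if $j\neq0$.
\end{theorem}

All we need to know about local equivalence is that discarding an acyclic summand of $\CFKi$ does not change it.

Next, let $D$ represent $\CFKi(J)$ for a knot $J\subset S^3$ of genus $g$. The flip map $\Psi\colon D\to D$ is a grading-preserving homotopy equivalence which is filtered for $j$ on the domain and $i$ on the range. Put $c_s=m(m+1)/2-ms$. Let $A_s$ and $B_s$ be copies of $D$, with shifted gradings, in which a basis element of level $(i,j)$ is given the new level
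\begin{equation}\label{eq:levels}
\bigl(\max\{i,j-s\},\ \max\{i-m,j-s\}+c_s\bigr)\ \text{ in }A_s,\qquad (i,\ i-m+c_s)\ \text{ in }B_s.
\end{equation}
The following formula extends work of Hedden and Levine \cite{HL}. We state it for framing $-1$, in the form recorded in \cite[Section 2.1]{Zhou}.

\begin{theorem}[{\cite[Theorem 1.9]{ZhouCone}}]\label{thm:cone}
The complex $\CFKi(S^3_{-1}(J),\mu_{m,1})$ is filtered homotopy equivalent to the cone of the map
\[
\bigoplus_{s=-g+1}^{g+m-1}A_s\longrightarrow\bigoplus_{s=-g}^{g+m-1}B_s
\]
whose components are $\operatorname{id}\colon A_s\to B_s$ and $T^s\Psi\colon A_s\to B_{s-1}$.
\end{theorem}

\subsection{Computation}
Fix $J$, $n$ and $m$ as in Theorem \ref{thm:phi}. For $1\leq s\leq m-1$, set $p_s=d_s$ and $q_s=n-d_{m-s}$. Then $p_s\leq n/2\leq q_s$.

\begin{lemma}\label{le:model}
Up to homotopy equivalence and acyclic summands, the complex of $(S^3_{-1}(J),\mu_{m,1})$ over $\F[U,V]$ is the following complex $M$. It has a basis consisting of cycles $\beta_0,\dots,\beta_{m-1}$ and, for each $1\leq s\leq m-1$, elements $x^s_a$ with $p_s\leq a\leq q_s$ and $z^s_a$ with $p_s<a\leq q_s$. Its differential is
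\begin{equation}\label{eq:model}
\partial z^s_a=Ux^s_{a-1}+Vx^s_a,\qquad \partial x^s_a=U^aV^{n-a}\bigl(U^s\beta_{s-1}+V^{m-s}\beta_s\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Take $D=C_n\oplus N$ and extend $\epsilon$ by zero on $N$. With either one of its filtrations alone, $D$ is a Floer complex of $S^3$, and so is filtered homotopy equivalent to $\Lambda$. The only grading-preserving quasi-isomorphism $\Lambda\to\Lambda$ is the identity. Hence $\epsilon$ is an $i$-filtered homotopy equivalence, and $\epsilon\Psi$ is homotopic to $\epsilon$ through a $j$-filtered homotopy.

Both filtrations on $B_s$ are translates of $i$, so we can use $\epsilon$ to replace $B_s$ by a rank one complex $\Lambda\beta_s$. Since $c_{s-1}=c_s+m$,
\begin{equation}\label{eq:beta}
\beta_s\text{ has level }(0,\,c_s-m),\qquad T^s\beta_{s-1}\text{ has level }(-s,\,c_s-s).
\end{equation}
By \eqref{eq:levels} and \eqref{eq:beta}, any $j$-filtered map $D\to\Lambda$, multiplied by $T^s\beta_{s-1}$, is filtered on $A_s$. This applies to the homotopy above. So we may take the map in the cone to be
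\[
y\longmapsto\epsilon(y)\rho_s\quad\text{for }y\in A_s,\qquad\text{where }\rho_s=\beta_s+T^s\beta_{s-1}.
\]
The copies of $N$ are now acyclic summands, and we discard them.

By \eqref{eq:beta}, $\rho_s$ has the level of $\beta_s$ when $s\geq m$, and the level of $T^s\beta_{s-1}$ when $s\leq0$. So these $\rho_s$, together with $\beta_0,\dots,\beta_{m-1}$, form a filtered basis of the target. For each such $s$, the cone of $A_s\to\Lambda\rho_s$ is an acyclic summand, and we discard it too.

Now let $1\leq s\leq m-1$. Omitting $c_s$, the new level in $A_s$ is
\[
(j-s,\,j-s)\ \text{ if }j-i\geq s,\qquad (i,\,i-m)\ \text{ if }j-i\leq s-m,
\]
and $(i,\,j-s)$ in the strip $s-m\leq j-i\leq s$. The element $x_a$ has $j-i=n-2a$, so it lies in the strip exactly when $p_s\leq a\leq q_s$. If $a\leq p_s$, then $z_a$ and $x_{a-1}$ both satisfy $j-i\geq s$ and have the same $j$, so they have the same new level. If $a>q_s$, then $z_a$ and $x_a$ both satisfy $j-i\leq s-m$ and have the same $i$, so they too have the same new level. Since $\epsilon(z_a)=\epsilon(\partial z_a)=0$, the pairs $z_a,\partial z_a$ for these $a$ split off as acyclic summands.

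What remains of $A_s$ is the part of $C_n$ in the strip. There $x_a$ has level $(a,\,n-a-s+c_s)$, and the arrows from $z_a$ still have weights $U$ and $V$. Subtracting the levels \eqref{eq:beta} from that of $x_a$ gives $(a,\,n-a+m-s)$ and $(a+s,\,n-a)$. These are the exponents in \eqref{eq:model}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phi}]
In $M\otimes\X$, set
\begin{align*}
\tx^s_a&=x^s_a+u^{-1}v\,x^s_{a+1}+\bar u\bar v^{-1}x^s_{a-1},\\
\tb_s&=\beta_s+u^{-s-1}v^{m-s-1}\beta_{s+1}+\bar u^{s}\bar v^{s-m}\beta_{s-1},
\end{align*}
omitting any term whose generator does not exist. The added coefficients lie in $\fm$ and $\bar\fm$ respectively, and the formulas are homogeneous because \eqref{eq:model} is. As $\fm\bar\fm=0$, the substitution is a product of two unitriangular ones, so it is a change of basis. Again using $\fm\bar\fm=0$, we can rewrite \eqref{eq:model} as
\[
\partial z^s_a=u\,\tx^s_{a-1}+\bar v\,\tx^s_a,\qquad
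\partial x^s_a=u^{a+s}v^{n-a}\,\tb_{s-1}+\bar u^a\bar v^{n-a+m-s}\,\tb_s.
\]
In $\partial\tx^s_a$, the first term of $\partial x^s_a$ cancels against $u^{-1}v\,\partial x^s_{a+1}$ unless $a=q_s$. The second term cancels against $\bar u\bar v^{-1}\partial x^s_{a-1}$ unless $a=p_s$. Thus $M\otimes\X$ is obtained by joining the chains
\[
\tb_{s-1}\longleftarrow\tx^s_{q_s}\xleftarrow{\ \bar v\ }z^s_{q_s}\xrightarrow{\ u\ }\tx^s_{q_s-1}\xleftarrow{\ \bar v\ }\cdots\xrightarrow{\ u\ }\tx^s_{p_s}\longrightarrow\tb_s
\]
for $s=1,\dots,m-1$. The first arrow has weight $u^{q_s+s}v^{n-q_s}$, and the last has weight in $\bar\fm$. This is a standard complex with $y_0=\tb_0$.

An arrow of weight $u^iv^j$ with $j\geq1$ can only be the first arrow of one of these chains, and it counts positively. For $t=m-s$, its exponents are $(n+m-t-d_t,\ d_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
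Write $\gamma_{k,m}$ for the class of $(Y_{2k},\mu^{(2k)}_{m,1})$. By Theorem \ref{thm:hales}, we may apply Theorem \ref{thm:phi} with $n=2k$. Here $d_1=k$, and $d_t<k$ for $t\geq2$. Therefore, among the $\varphi_{i,j}$ with $j\geq k$, the only one that is nonzero on $\gamma_{k,m}$ is $\varphi_{k+m-1,k}$, and its value is $1$.

By Theorem \ref{thm:DHST}, $\Phi$ is a homomorphism on $\CZhat/\CZ$. It takes values in the direct sum because a standard complex has finitely many arrows. If $e_{k,m}$ is the usual basis of the target, we have shown that
\[
\Phi(\gamma_{k,m})=e_{k,m}+(\text{a combination of the }e_{k',m'}\text{ with }k'<k).
\]
By induction on $k$, these elements form a basis of the target. So the $\gamma_{k,m}$ are a basis of a subgroup $H$ on which $\Phi$ is an isomorphism, and $\CZhat/\CZ=H\oplus\ker\Phi$. Any subset of a basis of $H$ also generates a summand, which gives the last assertion.
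\end{proof}

\section{Blowing down the two-bridge link}\label{sec:blow}

\subsection{A Seifert surface and a band}

\begin{lemma}\label{le:genus}
The Seifert genus of $K_n$ is at most $n$.
\end{lemma}

\begin{proof}
Apply Seifert's algorithm to Figure \ref{fig:link}, which has $4n+3$ crossings. The right box contains $2n+1$ small Seifert circles. There are exactly two others: the left lobe of $Q$, and a circle made from $P$ and the right lobe. We obtain a connected Seifert surface for $L_n$ with Euler characteristic $(2n+3)-(4n+3)=-2n$. It has two boundary components, so its genus is $n$.

This surface induces on $P$ the framing $-\lk(P,Q)=+1$. After $+1$-surgery on $P$, a meridian disk of the surgery solid torus therefore caps it off to a Seifert surface of genus $n$ for $K_n$.
\end{proof}

Suppose that a band move turns a knot $K$ into a knot $K'$. Choose a nowhere zero vector field along the union of $K$ and the band, normal to both, and let $\lambda,\lambda'\in\Z$ be the framings it induces on $K,K'$. The band gives a cobordism whose normal Euler number is $\lambda-\lambda'$, and the inequality of \cite[Theorem 1.1]{OSSunor} for this cobordism reads
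\begin{equation}\label{eq:band}
\Bigl|\upsilon(K)-\upsilon(K')+\frac{\lambda-\lambda'}{4}\Bigr|\leq\frac12.
\end{equation}
The sign convention can be checked on the band move from the right-handed trefoil to the unknot, where $\upsilon(K)=-1$ and $\lambda-\lambda'=6$.

\begin{lemma}\label{le:upsilon}
We have $\upsilon(K_n)\leq-n$.
\end{lemma}

\begin{proof}
Attach the flat band in Figure \ref{fig:link} to $Q$, and call the resulting knot $Q'$. The band move connects the two boxes directly and turns $c$ into a negative kink. Hence $P\cup Q'$ is the positive torus link $T_{2,4n+2}$. Equivalently, $Q'$ is the torus knot $T_{2n+1,1}$, winding $2n+1$ times around the axis $P$. The vector field perpendicular to the page induces the writhe framings, which are $+1$ on $Q$ and $-1$ on $Q'$.

The band is disjoint from $P$, so it survives when $P$ is blown down. Blowing down adds a left-handed full twist and lowers each framing by the square of the linking number with $P$. We obtain a band move from $K_n$ to $K'=T_{2n+1,-2n}$ with
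\[
\lambda=1-1=0,\qquad \lambda'=-1-(2n+1)^2.
\]
The knot $K'$ is the mirror of $T_{2n,2n+1}$, and $\upsilon(T_{2n,2n+1})=-n^2$ by \cite[Proposition 6.3]{OSSups}. So \eqref{eq:band} gives
\[
\upsilon(K_n)\leq n^2-\frac{(2n+1)^2+1}{4}+\frac12=-n.\qedhere
\]
\end{proof}

\subsection{Splitting off the staircase}
We use three facts about a knot $J\subset S^3$.
\begin{enumerate}
\item[(a)] $\CFKi(J)$ has a model $D$ in which every basis element satisfies $|i-j|\leq g(J)$. This is the adjunction inequality of \cite{OS}.
\item[(b)] $-\upsilon(J)$ is the least $r$ for which the part of $D$ with $i+j\leq r$ contains a cycle generating $H_0(D)$; see \cite{Livingston}.
\item[(c)] There is a local map $C_1^{\otimes g_4(J)}\to D$, where $g_4$ is the smooth four-genus. This is Sato's bound $[J]_{\nu^+}\leq g_4(J)[T_{2,3}]_{\nu^+}$ \cite[Theorem 1.5]{Sato}, written as a map of complexes.
\end{enumerate}
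The next proposition is a form of Sato's criterion \cite[Theorem 1.6]{Sato}.

\begin{proposition}\label{prop:sato}
If $g(J)\leq n$ and $\upsilon(J)\leq-n$, then $\CFKi(J)\simeq C_n\oplus N$ with $N$ acyclic.
\end{proposition}

\begin{proof}
We construct local maps $f\colon C_n\to D$ and $\pi\colon D\to C_n$. The formulas
\[
x_a\mapsto x_1^{\otimes a}\otimes x_0^{\otimes(n-a)},\qquad z_a\mapsto x_1^{\otimes(a-1)}\otimes z_1\otimes x_0^{\otimes(n-a)}
\]
define a local map $C_n\to C_1^{\otimes n}$. To get $f$, apply $\epsilon$ to $n-g_4(J)$ of the factors and then use (c).

For $\pi$, take $D$ as in (a), and multiply by powers of $T$ so that its basis lies in gradings $0$ and $1$. Let $\xi$ be a cycle generating $H_0(D)$. By (b), $\xi$ is not the sum of a boundary and a chain with $i+j<n$. So there is an $\F$-valued linear functional $\theta$ on the grading $0$ part which vanishes on all boundaries and all such chains, and has $\theta(\xi)=1$.

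Let $y$ be a basis element of grading $0$ and level $(i,j)$. If $\theta(y)=0$, put $\pi(y)=0$. Otherwise $i+j\geq n$ and $|i-j|\leq n$, so $i,j\geq0$. In this case put $\pi(y)=x_{\min\{i,n\}}$, whose level is at most $(i,j)$. Then $\epsilon\pi=\theta$ in grading $0$.

Let $w$ be a basis element of grading $1$ and level $(i,j)$. Since $\theta(\partial w)=0$, the chain $\pi(\partial w)$ is a sum of an even number of the $x_a$, each of level at most $(i,j)$. For two of these, with $a<b$, the chain $z_{a+1}+\dots+z_b$ also has level at most $(i,j)$, and its boundary is $x_a+x_b$. We can therefore choose $\pi(w)$ of level at most $(i,j)$ with $\partial\pi(w)=\pi(\partial w)$.

Extend $\pi$ linearly over $\Lambda$. For $y$ of even grading, $\partial\pi(\partial y)=\pi(\partial^2y)=0$. Since $\partial$ is injective on the odd part of $C_n$, this gives $\pi(\partial y)=0=\partial\pi(y)$. So $\pi$ is a filtered chain map, and it is local because $\epsilon\pi(\xi)=1$.

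Finally, $x_a$ is the only nonzero element of $C_n$ with grading $0$ and level at most $(a,n-a)$. Hence the local map $\pi f$ fixes every $x_a$. It then fixes every $z_a$, again by injectivity of $\partial$. Thus $\pi f=\operatorname{id}$, and $D=f(C_n)\oplus\ker\pi$ as filtered complexes, with $\ker\pi$ acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hales}]
By Lemmas \ref{le:genus} and \ref{le:upsilon}, Proposition \ref{prop:sato} applies to $K_n$.
\end{proof}

\end{document}
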